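\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Del Pezzo surfaces of degree 1 in characteristic 2]{On the discriminant and the arithmetic of del Pezzo surfaces of degree 1 in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the del Pezzo surfaces of degree 1 with twelve singular anticanonical curves over any field of characteristic 2 by their discriminants, and we compute the Galois action on the Picard group, up to sign, from the roots of the discriminant. We then show that a general such surface is separably dominated by $M\times\bP^1$, where $M$ is an explicit form of the affine line. After a finite purely inseparable extension, which leaves the Galois action unchanged, the surface is therefore separably unirational. If the ground field is Hilbertian, it then also has the Hilbert property.
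\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

Let $X$ be a del Pezzo surface of degree 1 over a field $k$ with absolute Galois group $G$. The orthogonal complement $\Lambda$ of the canonical class in $\Pic(X\otimes\kb)$ is the lattice $E_8$, up to the sign of the form. Hence $X$ defines a homomorphism $G\to W(E_8)$, whose conjugacy class we call the \emph{type} of $X$. The base point of the pencil $|-K_X|$ is a rational point, so the following question arises for every such surface. Its second part goes back to Manin \cite[Chapter IV]{Manin}.

\begin{question}\label{question}
How can the type be read off from the equation of $X$? Is $X$ unirational over $k$, whatever its type?
\end{question}

Let us recall what is known. Karras \cite{Karras1} and Trip \cite{Trip} studied which types occur over a given finite field, and Karras completed the list in \cite{Karras2}. In \cite{Karras1} the type of an equation is found by counting points and exceptional curves over several extension fields.

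Koll\'ar and Mella \cite{KM} proved that $X$ is unirational if its Picard rank is at least 2 and $\mathrm{char}(k)\neq2$. The first unirational examples of Picard rank 1 were found recently by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}. They are Jacobians of anticanonical pencils on del Pezzo surfaces of higher degree, and, as is shown there, this restricts their type. Salgado and van Luijk \cite{SvL} gave conditions for the Zariski density of rational points, and Demeio, Streeter and Winter \cite{DSW} obtained the Hilbert property in a special family.

We study Question \ref{question} in characteristic 2, and we assume $\mathrm{char}(k)=2$ from now on. Call $X$ \emph{nodal} if $|-K_X|$ has twelve distinct singular members over $\kb$. The pencil then has exactly one supersingular member. Choose a coordinate $t$ on the pencil with this member at infinity, and let
\[
f=\prod_{i=1}^{12}(t+t_i)\in k[t]
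\]
be the polynomial whose roots give the singular members. We call $f$ the \emph{discriminant} of $X$. It is well defined up to affine changes of $t$.

\begin{theo}\label{main 1}
The discriminants of the nodal del Pezzo surfaces of degree $1$ over $k$ are exactly the separable polynomials
\[
f=t^{12}+c_3t^9+c_4t^8+\dots+c_{12}\in k[t]\quad\text{with } c_3\neq0 .
\]
Two such surfaces have the same discriminant if and only if one is a quadratic twist of the other by the Bertini involution.
\end{theo}

Next, we recover the type from $f$. Put $\one=(1,\dots,1)$, and let $V(f)$ be the quotient by $\kb\cdot\one$ of the group of all $\kappa\in\kb^{12}$ such that
\[
\sum_i\kappa_i=\sum_i t_i\kappa_i=0\quad\text{and}\quad \kappa_i^2+\kappa_i=\ell(t_i)\quad(1\le i\le 12)
\]
for some $\ell\in\kb[t]$ of degree at most 1. We view $\kappa$ as a $\kb$-valued function on the roots of $f$, so that $G=\mathrm{Aut}(\kb/k)$ acts on $V(f)$. The function $e_2(\kappa)=\sum_{i<j}\kappa_i\kappa_j$ descends to $V(f)$.

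\begin{theo}\label{main 2}
Let $X$ be nodal with discriminant $f$. There is a $G$-equivariant isomorphism $\Lambda/2\Lambda\simeq V(f)$ under which the quadratic form $(v,v)/2\bmod 2$ corresponds to $e_2$.
\end{theo}

The orthogonal group of $\Lambda/2\Lambda$ is $W(E_8)/\{\pm1\}$. Thus Theorem \ref{main 2} computes the type up to Bertini twists, which is all that $f$ can see.

A variant of the equations of $V(f)$ produces rational curves on $X$. Recall that a \emph{form} of $\bA^1$ is a $k$-curve that becomes isomorphic to $\bA^1$ over $\kb$.

\begin{theo}\label{main 3}
Let $X$ be nodal with discriminant $f$, and assume one of the following:
\begin{enumerate}
\item[(a)] no four and no six of the roots of $f$ have sum zero;
\item[(b)] $f$ has a factor of odd degree in $k[t]$.
\end{enumerate}
Then there are a form $M$ of $\bA^1$ over $k$ and a separable dominant rational map $M\times\bP^1\dashrightarrow X$ over $k$. If $M\simeq\bA^1_k$ and $k$ is Hilbertian, then $X$ has the Hilbert property.
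\end{theo}

Being nodal and satisfying (a) is a non-empty Zariski open condition on the coefficients of $X$, see Remark \ref{rema open}. It does not involve the type, and it holds for the generic surface.

\begin{cor}\label{cor}
Let $X$ be as in Theorem \ref{main 3}. There is a finite purely inseparable extension $k'/k$ such that $X$ is separably unirational over $k'$. If $k$ is Hilbertian, for instance a global field, then $X(k')$ is not thin.
\end{cor}

Note that $k'$ has the same absolute Galois group as $k$, and that $k'=k$ if $k$ is perfect. Over imperfect fields we have not been able to remove this extension, and our method says nothing in other characteristics. So the second part of Question \ref{question} is not settled in general.

\begin{rema}
In characteristic 0, the sets of twelve points that occur as discriminants were studied by Vakil \cite{Vakil}; they form a hypersurface of degree 3762. Normal forms for del Pezzo surfaces of degree 1 in characteristic 2 appear in \cite{DM} and \cite{Karras1}. Our main tool is the 2-descent of Kramer \cite{Kramer}, extended to all $p$ by Voloch \cite{Voloch}. We refine it by recording how a descent class splits at the singular fibres. Continuous families of torsors in characteristic $p$ go back to Artin \cite{Artin}; compare also the work of Zou \cite{Zou} on rational multisections of supersingular K3 surfaces.
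\end{rema}

In \S\ref{sec: found} we collect standard facts and prove Theorem \ref{main 1}. The proofs of Theorems \ref{main 2} and \ref{main 3} are outlined in \S\ref{sec: structure} and carried out in \S\ref{sec: group} to \S\ref{sec: hilbert}. We list what is left open in \S\ref{sec: open}.

\section{Foundations}\label{sec: found}

We write $\wp(a)=a^2+a$. The degree of a rational function is the order of its pole at infinity, and $O(t^n)$ denotes a function of degree at most $n$.

\subsection{The anticanonical pencil}\label{sec: pencil}

Del Pezzo surfaces of degree 1 are the smooth sextics
\begin{equation}\label{eq: sextic}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
in $\bP(1,1,2,3)$, where $a_i$ is a binary form of degree $i$, see \cite[Chapter III.3]{Kollar}. The singular anticanonical curves lie over the zeros of
\begin{equation}\label{eq: disc}
\Delta=a_3^4+a_1^3a_3^3+a_1^4(a_2a_3^2+a_1a_3a_4+a_4^2+a_1^2a_6),
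\end{equation}
and the $j$-invariant is $a_1^{12}/\Delta$, cf.\ \cite[\S5]{MW}. If $\Delta$ has only simple zeros, then \eqref{eq: sextic} is smooth and all singular members are nodal.

Blowing up the base point gives a rational elliptic surface with irreducible fibres. Let $E/k(t)$ be its generic fibre. We use the following results of Shioda \cite{Shioda}.

\begin{theo}\label{theo shioda}
There is a $G$-equivariant isomorphism $E(\kb(t))\simeq\Lambda$. The $240$ roots correspond to the points whose coordinates $x,y$ are polynomials of degree at most $2$ and $3$.

On any relatively minimal elliptic surface with a section, irreducible fibres and $\chi(\mathcal O)=\chi>0$, the height of a non-zero section $P$ is $2\chi+2(P\cdot O)$, where $O$ is the zero section.
\end{theo}

\subsection{A normal form}\label{sec: normal}

\begin{proof}[Proof of Theorem \ref{main 1}]
Let $X$ be nodal. By \eqref{eq: disc}, the form $a_1$ is non-zero and has no common zero with $a_3$. Put its zero at infinity and dehomogenize, so that $a_1=1$ and $a_3$ is a cubic polynomial.

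The substitution $x\mapsto x+a_2$ makes $a_2=0$. For $m\in k[t]$ of degree at most 1, the substitution
\begin{equation}\label{eq: subst}
(x,y)\mapsto(x+\wp(m),\,y+mx)
\end{equation}
preserves $a_2=0$ and adds $\wp(m)$ to $a_3$. We use it to remove the linear term of $a_3$. Finally, adding a cubic polynomial to $y$ removes the terms of degree at most 3 from $a_4$. Thus
\[
a_3=A:=\alpha t^3+\beta t^2+\delta,\qquad a_4=bt^4,\qquad\Delta=A^4+A^3+Aa_4+a_4^2+a_6,
\]
with $\alpha\neq0$. Expanding, we get
\[
\Delta=\alpha^4t^{12}+\alpha^3t^9+(\beta^4+\alpha^2\beta+b^2)t^8+\alpha(\beta^2+b)t^7+O(t^6).
\]
Hence $f=\Delta/\alpha^4$ has the stated shape, and the three equations for $c_3,c_4,c_5$ are equivalent to
\begin{equation}\label{eq: coeff}
\alpha=1/c_3,\qquad \beta=\alpha^2c_4+\alpha^4c_5^2,\qquad b=\alpha^3c_5+\beta^2 .
\end{equation}
Conversely, given $f$ as in the theorem and $\delta\in k$, define $\alpha,\beta,b$ by \eqref{eq: coeff}. Then there is a unique $a_6$ of degree at most 6 with $\Delta=\alpha^4f$, and the resulting sextic is smooth and nodal.

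Now put $\xi=x+A$, $\eta=y+A^2+a_4$ and $z=\eta/\xi$. The equation of $E$ becomes
\begin{equation}\label{eq: E}
\eta^2+\xi\eta=\xi^3+A\xi^2+\Delta,\qquad\text{that is,}\qquad \wp(z)=x+\frac{\Delta}{\xi^2}.
\end{equation}
The Bertini involution is $z\mapsto z+1$. Since $x=\xi+A$, changing $\delta$ for fixed $f$ adds a constant to the right-hand side of the last equation. So the surfaces with discriminant $f$ are exactly the Bertini twists of any one of them.
\end{proof}

We keep this notation for the rest of the paper. Newton's identities give
\begin{equation}\label{eq: newton}
\sum_i t_i=\sum_i t_i^2=\sum_{i<j}t_it_j=0,\qquad\sum_i t_i^3=c_3\neq0 .
\end{equation}

\begin{rema}\label{rema open}
The equations $\sum t_i=\sum_{i<j}t_it_j=0$ define a geometrically irreducible quadric in a hyperplane of $\bA^{12}$. It lies in no other hyperplane, and $c_3$ does not vanish at its point $(1,\omega,\omega^2,0,\dots,0)$, where $\omega\in\bF_4\setminus\bF_2$. By Theorem \ref{main 1}, the nodal surfaces satisfying (a) therefore form a non-empty open subset of the space of sextics \eqref{eq: sextic}.
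\end{rema}

\subsection{Artin--Schreier classes, forms of the line, and thin sets}\label{sec: AS}

By partial fractions, every $g\in\kb(t)$ is congruent modulo $\wp(\kb(t))$ to a unique linear combination of odd powers of $t$ and of the functions $1/(t+a)$. If $g$ is congruent to a function that is regular at $a$, this \emph{reduced form} has no pole at $a$.

A torsor under a smooth connected unipotent group of dimension 1 is a form of $\bA^1$. A form of $\bA^1$ over a perfect field is isomorphic to $\bA^1$. Hence every form becomes isomorphic to $\bA^1$ over a finite purely inseparable extension, cf.\ \cite{Russell}.

A subset of $X(k)$ is \emph{thin} if it is contained in the union of a proper closed subset and of finitely many sets $\pi(Y(k))$, where $Y$ is integral and $\pi\colon Y\to X$ is generically \'etale of degree at least 2. The surface $X$ has the \emph{Hilbert property} if $X(k)$ is not thin. Affine spaces over Hilbertian fields have the Hilbert property, and finite extensions of Hilbertian fields are Hilbertian \cite{FJ}. In particular, Corollary \ref{cor} follows from Theorem \ref{main 3}.

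\section{Sections, bisections and rational points}\label{sec: main}

\subsection{Proof structure}\label{sec: structure}

The descent class of a point of $E$ is the class of $\Delta/\xi^2$ modulo $\wp$. For the points that we consider, it is represented by a linear polynomial $\ell$, so that
\[
\Delta/\xi^2=\wp(h)+\ell .
\]
Evaluating at the roots of $\Delta$ gives $\kappa_i=h(t_i)$ with $\wp(\kappa_i)=\ell(t_i)$. In \S\ref{sec: group} we study the one-dimensional group formed by these solutions. In \S\ref{sec: sections} we show that sections give solutions with $\sum\kappa_i=0$, and we prove Theorem \ref{main 2}.

In \S\ref{sec: bisections} we reverse the process. A solution expresses $\Delta$ as a norm from a rational double cover of the $t$-line. If $\sum\kappa_i=1$, this leads to a rational bisection, and these bisections sweep out $X$. The Hilbert property is deduced in \S\ref{sec: hilbert}.

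\subsection{An algebraic group attached to the discriminant}\label{sec: group}

Let
\[
H=\{(\gamma,\kappa)\mid \wp(\kappa_i)=\gamma t_i\text{ for } 1\le i\le12\}.
\]
This is an algebraic group over $k$ if we let $\kappa$ vary in the Weil restriction of $\bG_a$ from $k[t]/(f)$. The projection $\gamma\colon H\to\bG_a$ is finite \'etale of degree $2^{12}$. By \eqref{eq: newton}, the sum $\sum\kappa_i$ takes values in $\bF_2$. Let $H^+$ and $H^-$ be the loci where it is 0 and 1, and consider the homomorphism
\[
\tau=\sum_i t_i\kappa_i\colon H\to\bG_a .
\]

\begin{lem}\label{lem tau}
The function $\tau$ is non-constant on every geometric component of $H$, and $|V(f)|\le256$.
\end{lem}

\begin{proof}
Let $v$ be a valuation on a component with $v(\gamma)=-1$. Then $v(\kappa_i)\ge-1/2$. Since $\tau^2=c_3\gamma+\sum t_i^2\kappa_i$, we get $v(\tau)=-1/2$. This proves the first claim. It also shows that $\tau$ has degree $2^{10}$ on $H^+$, because $\gamma$ has degree $2^{11}$ there.

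We have $d\kappa_i=t_i\,d\gamma$, so $d\tau=0$ by \eqref{eq: newton}. Hence $\tau$ has at most $2^9$ distinct zeros on $H^+$. Each class in $V(f)$ has two representatives $\kappa$ and $\kappa+\one$ with $\ell(0)=0$, and these are zeros of $\tau$ on $H^+$.
\end{proof}

Let $\iota$ be the involution $\kappa\mapsto\kappa+\one$ of $H$. It preserves $H^-$ and $\tau$.

\begin{lem}\label{lem T}
Under either assumption of Theorem \ref{main 3}, the curve $H^-/\iota$ has a connected component $T$ that is geometrically connected. It is a form of $\bA^1$.
\end{lem}

\begin{proof}
In case (b), let $\kappa$ be the characteristic function of the roots of a factor of odd degree. Then $(0,\kappa)$ is a $k$-point of $H^-$, and we take the component containing its image.

In case (a), let $R=\{\epsilon\in\bF_2^{12}\mid\sum\epsilon_it_i=0\}$. By Artin--Schreier theory, the geometric monodromy group of $H\to\bG_a$ is $R^\perp\subseteq\bF_2^{12}$, acting by translations. The roots are distinct and $\one\in R$, so (a) says that $R\cap\one^\perp=\langle\one\rangle$. Hence $R^\perp+\langle\one\rangle=\one^\perp$. This group is transitive on the fibres of $H^-$, so $H^-/\iota$ is geometrically connected.

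In both cases $T$ is a torsor under the identity component of $H/\iota$.
\end{proof}

\subsection{The Galois action}\label{sec: sections}

Let $P=(\xi,\eta)$ be a non-zero point of $E(\kb(t))$. We need three consequences of the Weierstrass equation. First, $\xi$ does not vanish at any $t_i$, since $\Delta$ would then have a multiple zero by \eqref{eq: E}. Second, the finite poles of $\xi$ have even order. Third, $\deg x$ is either at most 2, or even and at least 4. Accordingly, $d=\deg\xi$ is either 3, with leading coefficient $\alpha$, or even and at least 4. We write $\xi=\xi_dt^d+\xi_{d-1}t^{d-1}+\cdots$.

\begin{lem}\label{lem descent}
There are $h\in\kb(t)$ and $\ell\in\kb[t]$ of degree at most $1$ with $\Delta/\xi^2=\wp(h)+\ell$. The values $\kappa_i=h(t_i)$ define an element $\theta(P)\in V(f)$ that depends only on $P$.
\end{lem}

\begin{proof}
By \eqref{eq: E}, the functions $\Delta/\xi^2$ and $x$ are congruent modulo $\wp$, and at each finite point one of them is regular. So their reduced form is a polynomial $\ell$. If $d=3$, then $\deg x\le2$. If $d\ge4$, then $\Delta/\xi^2$ has degree at most 4 and no term $t^3$, since $\Delta=\alpha^4t^{12}+O(t^9)$. In both cases $\deg\ell\le1$.

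The function $h$ is unique up to an additive constant. It is regular at $t_i$, and $\wp(\kappa_i)=\ell(t_i)$. It remains to prove $\sum\kappa_i=\sum t_i\kappa_i=0$. Consider
\[
\omega=h\,\frac{d\Delta}{\Delta}+\frac{d\xi}{\xi}.
\]
At a zero of $\xi$, the function $h$ has a pole of the same order. There
\[
h\,\frac{d\Delta}{\Delta}=h\,\frac{dh+d\ell}{h^2+h+\ell}
\]
differs from $dh/h$ by a regular form, so $\omega$ is regular. Moreover, $d\xi/\xi$ is regular at poles of even order. Thus the finite poles of $\omega$ are at most simple poles at the $t_i$, with residues $\kappa_i$. By the residue theorem for $\omega$ and $t\omega$, it is enough to show that $\omega=O(t^{-3})\,dt$. We have
\[
\frac{\Delta'}{\Delta}=\frac1{\alpha t^4}+O(t^{-6}),\qquad
\frac{\xi'}{\xi}=\frac dt+\frac{\xi_{d-1}}{\xi_d\,t^2}+O(t^{-3}).
\]

If $d=3$, then $h=\alpha t^3+\xi_2t^2+O(t)$, and the terms in $t^{-1}$ and $t^{-2}$ cancel. If $d\geq4$, the equation $x=\wp(z+h)+\ell$ shows that $x$ has no term $t^{d-1}$. For $d=4$ this gives $\xi_3=\alpha$, while $h=(\alpha^2/\xi_4)t^2+O(t)$, and the terms in $t^{-2}$ cancel. For $d\ge6$ it gives $\xi_{d-1}=0$, while $h=O(1)$.
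\end{proof}

Put $\theta(O)=0$. The map $\theta$ is clearly $G$-equivariant.

\begin{lem}\label{lem hom}
The map $\theta\colon E(\kb(t))\to V(f)$ is a homomorphism.
\end{lem}

\begin{proof}
Since $\theta(P)$ depends only on $\xi$, we have $\theta(-P)=\theta(P)$. Let $P_1,P_2,P_3$ be non-zero points with sum zero, cut out by a line $\eta=m\xi+n$. Denote the functions attached to $P_j$ by an upper index $(j)$. The $\xi^{(j)}$ are the roots of
\[
\xi^3+(A+\wp(m))\xi^2+n\xi+\Delta+n^2 .
\]
It follows that
\[
\sum_j x^{(j)}=\wp(m),\qquad \sum_j z^{(j)}=m+\frac{n^2}{\Delta+n^2}=m+1+\frac{\Delta}{\xi^{(1)}\xi^{(2)}\xi^{(3)}} .
\]
Now $\wp\bigl(m+\sum_j(z^{(j)}+h^{(j)})\bigr)=\sum_j\ell^{(j)}$ is a polynomial of degree at most 1, so the argument of $\wp$ is constant. Hence $\sum_jh^{(j)}$ is a constant plus $\Delta/(\xi^{(1)}\xi^{(2)}\xi^{(3)})$. It takes the same value at all $t_i$, which means that $\sum_j\theta(P_j)=0$.
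\end{proof}

\begin{lem}\label{lem root}
If $P$ corresponds to a root, then $e_2(\theta(P))=1$.
\end{lem}

\begin{proof}
Here $\xi$ is a cubic polynomial. After adding a constant to $h$, we may assume that $\ell=\gamma t$. Then $Z=h\xi$ is a polynomial of degree 6 with
\[
Z^2+Z\xi+\gamma t\,\xi^2=\Delta ,
\]
and so $Z=\alpha^2t^6+O(t^4)$.

If $\gamma=0$, then $Z(Z+\xi)=\Delta$. Six of the $\kappa_i$ are 0 and six are 1, and $e_2(\kappa)=\binom62=1$.

If $\gamma\ne0$, substitute $t=\wp(\zeta)/\gamma$. We obtain a polynomial
\[
Z+\zeta\xi=\alpha^2\gamma^{-6}(\zeta^{12}+\zeta^{10})+O(\zeta^8)
\]
that vanishes at the twelve distinct values $\zeta=\kappa_i$. Hence $e_2(\kappa)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
By Theorem \ref{theo shioda} and Lemma \ref{lem hom}, we obtain an equivariant homomorphism $\theta\colon\Lambda/2\Lambda\to V(f)$. The function $Q(v)=e_2(\theta(v))+(v,v)/2$, with values in $\kb$, has a biadditive polar form $B$, and $B(v,v)=0$. By Lemma \ref{lem root}, $Q$ vanishes on the roots.

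The sum of the simple roots along any path in the Dynkin diagram is a root. By induction on the length of the path, $B$ vanishes on every pair of simple roots. Hence $Q=0$. So $\theta$ preserves the quadratic forms, and it is injective because $\Lambda$ is unimodular. It is surjective by Lemma \ref{lem tau}.
\end{proof}

\subsection{A family of rational bisections}\label{sec: bisections}

Let $T$ be as in Lemma \ref{lem T}, and let $M$ be its Frobenius twist over $k$, which is again a form of $\bA^1$. Put
\[
F=k(T),\qquad F_0=k(M)=kF^2 .
\]
Then $F_0$ is the kernel of the derivation $D=d/d\gamma$ of $F$. We compute in a separable extension of $F$ containing all $t_i$ and $\kappa_i$.

Put $\lambda=e_2(\kappa)$ and $u_i=\kappa_i+\lambda$. Using \eqref{eq: newton}, we find
\[
\lambda^2=\sum_{i<j}(\kappa_i+\gamma t_i)(\kappa_j+\gamma t_j)=\lambda+\gamma\tau .
\]
Since $\sum\kappa_i=1$, we have $e_2(\kappa+a\one)=e_2(\kappa)+a$ for all $a$. So the $u_i$ are invariant under $\iota$, and
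\begin{equation}\label{eq: u}
\sum_iu_i=1,\qquad e_2(u)=0,\qquad\wp(u_i)=\gamma(t_i+\tau).
\end{equation}
In particular, $\prod_i(\zeta+u_i)$ is a polynomial in $\zeta$ with coefficients in $F$. By Lemma \ref{lem tau}, no $u_i$ is zero.

Consider the quadratic extension $F(\zeta)/F(t)$ given by $\wp(\zeta)=\gamma(t+\tau)$. Define $Z,\xi\in F(t)$ by
\begin{equation}\label{eq: Phi}
\Phi=\frac{\alpha^2}{\gamma^6}\cdot\frac{\zeta+1}{\zeta}\prod_{i=1}^{12}(\zeta+u_i)=Z+\zeta\xi .
\end{equation}
The norm of $\zeta+u_i$ is $\gamma(t+t_i)$. Taking the norm of $\Phi$, we get
\begin{equation}\label{eq: norm}
Z^2+Z\xi+\gamma(t+\tau)\xi^2=\Delta .
\end{equation}

\begin{lem}\label{lem shape}
There are $x_0,x_1\in F$ and $c\in F^\times$ such that
\[
\xi+A=(x_1+\gamma)^2t^2+x_1t+x_0+\frac{c}{t+\tau}.
\]
\end{lem}

\begin{proof}
We have $\xi=\Phi(\zeta)+\Phi(\zeta+1)$, and the only finite pole of $\Phi$ is the simple pole $\zeta=0$. Hence $\xi$ is a polynomial plus $c/(t+\tau)$, where $c=\alpha^2\gamma^{-7}\prod u_i\neq0$.

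By \eqref{eq: u},
\[
\Phi=\alpha^2\gamma^{-6}(\zeta^{12}+\zeta^{10})+O(\zeta^9)=\alpha^2(t+\tau)^6+O(\zeta^9).
\]
Non-zero elements of $F(t)$ have even degree in $\zeta$. Therefore $Z=\alpha^2t^6+Z_4t^4+\cdots$ and $\xi=\xi_4t^4+\xi_3t^3+\cdots$. Comparing the coefficients of $t^{10},t^9,t^8,t^7$ in \eqref{eq: norm}, in this order, gives
\[
\xi_4=0,\quad\xi_3=\alpha,\quad Z_4^2+\alpha^2\xi_2=\alpha^4c_4,\quad \alpha Z_4+\alpha^2(\xi_1+\gamma)=\alpha^4c_5 .
\]
Eliminating $Z_4$ and using \eqref{eq: coeff}, we obtain $\xi_2+\beta=(\xi_1+\gamma)^2$. The claim follows with $x_1=\xi_1$.
\end{proof}

\begin{lem}\label{lem horizontal}
The functions $\xi$ and $h=Z/\xi+\gamma(t+\tau)$ lie in $F_0(t)$.
\end{lem}

\begin{proof}
Extend $D$ by $Dt=0$. We have $D\tau=0$, and hence $Du_i=t_i+\tau$ and $D\zeta=t+\tau$. Thus
\[
\frac{D\Phi}{\Phi}=\frac{t+\tau}{\zeta(\zeta+1)}+\sum_i\frac{t+t_i}{\zeta+u_i}
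=\frac1\gamma\Bigl(1+\sum_i(\zeta+u_i+1)\Bigr)=0
\]
by \eqref{eq: u}. On the other hand, $D\Phi=DZ+(t+\tau)\xi+\zeta D\xi$. So $D\xi=0$ and $DZ=(t+\tau)\xi$, and the latter equation says that $Dh=0$.
\end{proof}

In particular, $\tau$, $c$, $x_0$ and $x_1$ lie in $F_0$. We can now write down the parametrization.

\begin{prop}\label{prop param}
Let $w$ be a coordinate on $\bP^1$. The formulas
\[
t=\tau+\frac{c}{\wp(w)+x_0+\gamma^2\tau^2},\qquad z=h+x_1t+w,
\]
with $\xi$ as in \eqref{eq: Phi}, define a separable dominant rational map $M\times\bP^1\dashrightarrow X$ over $k$.
\end{prop}

\begin{proof}
Equation \eqref{eq: norm} says that
\begin{equation}\label{eq: class}
\Delta/\xi^2=\wp(h)+\gamma^2(t+\tau)^2 .
\end{equation}
Adding the expression of Lemma \ref{lem shape}, we get
\[
\xi+A+\frac{\Delta}{\xi^2}=\wp(h+x_1t)+x_0+\gamma^2\tau^2+\frac c{t+\tau}=\wp(z).
\]
So $(t,\xi,z)$ satisfies \eqref{eq: E} and is a point of $X$ over $F_0(w)$.

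The extension $F_0(w)/F_0(t)$ is separable of degree 2. It remains to see that $dt\wedge d\xi\ne0$ on $M\times\bA^1$, for then $t,\xi$ is a separating transcendence basis of $F_0(t)$ over $k$. The function $\gamma^2$ is an \'etale coordinate on $M$. Since $\wp(\kappa_i^2)=t_i^2\gamma^2$ and $\tau=\sum t_i\kappa_i^2$, equation \eqref{eq: newton} gives
\[
\frac{d\tau}{d(\gamma^2)}=\sum_i t_i^3=c_3\neq0 .
\]
By Lemma \ref{lem shape}, the derivative $\partial\xi/\partial(\gamma^2)$ has a double pole at $t=\tau$. In particular, it is non-zero.
\end{proof}

This proves the first assertion of Theorem \ref{main 3}.

\subsection{The Hilbert property}\label{sec: hilbert}

Let $\sigma\in E(F_0(w))$ be the point of Proposition \ref{prop param}. The extension $F_0(w)/k(t)$ is regular: the extension $F_0(t)/k(t)$ is regular, and the separable quadratic extension $F_0(w)/F_0(t)$ ramifies at the place $t=\tau$, which is trivial on $k(t)$.

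\begin{lem}\label{lem primitive}
The point $\sigma$ does not lift to a geometrically connected \'etale cover $E'\to E$ over $k(t)$ of degree at least $2$.
\end{lem}

\begin{proof}
We may assume that $k=\kb$. Such a cover is a torsor under the kernel $N$ of the induced separable isogeny of Jacobians. Passing to a quotient, we may assume that $N$ is a simple Galois module. As $E$ is ordinary, $N$ has order 2, $p$ or $p^2$, where $p$ is an odd prime. Suppose that $\sigma$ lifts.

Let $|N|=2$. The only geometric \'etale double cover of $E$ is given by the class of $\Delta/\xi^2$. So $E'$ is given by $\Delta/\xi^2+g$ for some $g\in k(t)$. By \eqref{eq: class}, the class of $\gamma^2(t+\tau)^2+g$ becomes trivial in $F_0(w)$. It is unramified at $t=\tau$, so it is already trivial in $F_0(t)$. Thus the reduced form of $g$ over $\overline{F_0}$ is $\gamma t$. This is impossible, since $\gamma\notin k$.

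Let $|N|$ be odd. At the place $t=\tau$, the point $\sigma$ reduces to $O$. Hence the fibre of $E'$ over $O$, which is an $N$-torsor over $k(t)\simeq k(\tau)$, has a point over $F$. The degree $[F:k(\tau)]$ is a power of 2, because $\tau$ is a translate of a homomorphism $\bG_a\to\bG_a$. So the torsor is trivial, and $E'\to E$ is an isogeny.

If $|N|=p$, the theory of the Tate curve shows that $E'$ has twelve fibres of type $\mathrm{I}_p$. But an isogeny of odd degree preserves the degree of the minimal discriminant, which is 12 for $E$. Therefore $E'\to E$ is multiplication by $p$, and $\sigma$ is divisible by $p$.

Finally, consider the elliptic surface over the $w$-line over $\overline{F_0}$. It has $\chi=2$ and irreducible fibres. By Lemma \ref{lem shape}, the section $\sigma$ meets the zero section only over $t=\tau$, and it does so transversally. By Theorem \ref{theo shioda}, its height is 6, and all heights are integers. Hence $p^2$ divides 6, a contradiction.
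\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main 3}]
Let $M\simeq\bA^1_k$ and let $k$ be Hilbertian. For each odd prime $n$, the point $n\sigma$ defines a dominant rational map $\bA^2_k\dashrightarrow X$. Suppose that $X(k)$ is thin. Since $\bA^2(k)$ is not thin, each of these maps factors through one of the finitely many covers in the definition of thinness. So there is a single cover $Y\to X$ to which $n\sigma$ lifts for infinitely many primes $n$.

Let $C\to E$ be the normalization of $E$ in $k(Y)$. It is separable of degree at least 2. It is geometrically irreducible, because $F_0(w)/k(t)$ is regular. Let $C_n\to E$ be its pullback along multiplication by $n$. Then $\sigma$ lifts to $C_n$, and $C_n$ is geometrically irreducible as soon as $n$ exceeds the degree of $C\to E$.

If $C\to E$ is ramified, then $C_n\to E$ has at least $n^2$ geometric branch points. They are all branch points of the fixed separable cover of $E$ with function field $F_0(w)$, which is impossible for large $n$. Hence $C_n\to E$ is \'etale. This contradicts Lemma \ref{lem primitive}.
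\end{proof}

\subsection{Open cases}\label{sec: open}

Theorem \ref{main 3} does not cover surfaces with a cuspidal anticanonical curve. Nor does it cover the nodal surfaces for which no geometric component of $H^-/\iota$ is defined over $k$.

The more serious restriction is the extension $k'/k$ in Corollary \ref{cor}, for the curve $M$ can be a non-trivial form of $\bA^1$. To see this, work over the separable closure $k^s$, and put
\[
r_j=\frac{t_j+t_{12}}{t_1+t_{12}},\qquad v_j=(\kappa_j+\kappa_{12})^2,\qquad v_j'=v_j+r_jv_1 .
\]
The $v_j$ are functions on $M$, and $\wp(v_j')=\wp(r_j)\,v_1$. So $(v_3'/v_2')^2$ takes the value $\wp(r_3)/\wp(r_2)$ at the point at infinity of $M$. If $M\simeq\bA^1_k$, this value must be a square in $k^s$, and for the generic $f$ it is not. We do not know whether the generic del Pezzo surface of degree 1 is unirational over its field of definition, in characteristic 2 or in any other characteristic.

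\end{document}
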